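\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pk}{\mathcal{P}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}

\begin{document}
\title{Equidistribution of periodic orbits in irrational right triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the billiard in a convex polygon whose angles are right angles except for two, which are irrational multiples of $\pi$. Every irrational right triangle is such a polygon. We show that the directions of the periodic orbits through almost every point equidistribute, when each orbit is weighted by its distance from the two irrational vertices divided by its length. The error term is explicit, and no Diophantine condition is needed. It follows that periodic orbits equidistribute in phase space. In a right triangle, a typical long periodic orbit is itself almost uniformly distributed.
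\end{abstract}
\maketitle

\section{Introduction}
Periodic billiard orbits in rational polygons are well understood. Their directions are dense \cite{Mas}, they are dense in phase space \cite{BGKT}, and almost every point lies on periodic orbits with a dense set of directions \cite{Vor1}. They equidistribute on generic translation surfaces \cite{Vor2}. These results use the action of $\mathrm{SL}(2,\R)$ on a finite dimensional moduli space.

An irrational polygon has no such moduli space, and describing its periodic orbits is a long-standing problem, see \cite{Gut}. Forni \cite{For} recently announced that at least one periodic orbit always exists. More is known for irrational right triangles. Almost every orbit perpendicular to a leg is periodic \cite{CHK}, periodic orbits are dense \cite{Tro}, and none of them is stable under perturbation of the triangle \cite{Hoo1}. Hooper \cite{Hoo2} gave superlinear lower bounds for their number in some irrational polygons. These works leave open how the periodic orbits are distributed. We answer this question for all irrational right triangles.

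Call a convex polygon $P$ \emph{admissible} if it has two vertices $v_+,v_-$ with angles outside $\pi\mathbb{Q}$ and all its other angles are right angles. So $P$ is a right triangle, a right trapezoid, a quadrilateral with two opposite right angles, or a pentagon with three right angles. For $x\in P$ let $\Per(x)\subset\R/2\pi\Z$ be the set of directions $\theta$ for which the orbit of $(x,\theta)$ is periodic. Let $\ell$ be the length of the shortest period of this orbit with an even number of reflections, and let $d$ be its distance from $\{v_+,v_-\}$. Put
$$\nu_{x,L}:=\sum_{\theta\in\Per(x),\ \ell\le L}\frac{d}{\ell}\,\delta_\theta .$$

\begin{Thm*}[Theorem \ref{main}]
Let $P$ be admissible. For almost every $x\in P$ the measures $\frac{\pi}{\log L}\nu_{x,L}$ converge weakly to the uniform probability measure on the circle. Moreover, for every $j\in\Z$ and $L\geq 10$,
$$\int_P\Bigl|\int e^{ij\theta}d\nu_{x,L}-\frac{\delta_{j0}}{\pi}\log L\Bigr|\,dx\le C(P,j)(\log L)^{2/3}.$$
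\end{Thm*}

Let $\nu_L:=\int_P\delta_x\otimes\nu_{x,L}\,dx$. This measure on phase space is invariant under the billiard flow and is carried by the periodic orbits of length at most $L$.

\begin{Cor*}[Corollary \ref{phase}]
After normalization, $\nu_L$ converges to Liouville measure. If $P$ is a triangle, then a $\nu_L$-typical periodic orbit becomes equidistributed as $L\to\infty$.
\end{Cor*}

The weight $d/\ell$ makes these averages logarithmic in $L$, like the averages in the counting theorems of \cite{AEZ,EMM}. We do not prove an asymptotic formula without this averaging.

We approximate $P$ by rational polygons, which unfold to flat spheres with a growing number of poles. Along the Teichm\"uller disc of such a sphere, the logarithm of the conformal factor at a fixed point is harmonic up to an explicit term. That cylinders in genus zero are governed by an exact identity of this kind is an idea of Eskin, Kontsevich and Zorich \cite{EKZ}. It was applied to right-angled billiards in \cite{AEZ}. Our main task is to compare the conformal factor with the moduli of cylinders, with an error that does not depend on the number of poles. For this we combine an energy estimate with a non-divergence argument in the style of \cite{KM,MW}, in which the induction runs over discs around one point.

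Section \ref{prelim} fixes the setting. Section \ref{conf} contains the area and energy estimates, and Section \ref{short} treats short curves. In Section \ref{compare} we compare the conformal factor with cylinders. The results above are deduced in Section \ref{equi}.

\section{Preliminaries about flat spheres}\label{prelim}
\subsection{Rational approximation}
We refer to \cite{Str} for the geometry of quadratic differentials. Let $P$ have $k_0$ right angles. The angles $\alpha_\pm$ at $v_\pm$ then add up to $k_0\pi/2$.

One of the two boundary arcs from $v_+$ to $v_-$ has at least two sides. Rotate the other arc slightly about $v_+$, and adjust two side lengths of the first one. This gives polygons $P'\to P$ with the same right angles and with $\alpha_+'=\pi p/2n$, where $\gcd(p,n)=1$ and $n\to\infty$. All our statements are scale invariant, so we assume that each polygon has area $k_0/2$.

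\textbf{Convention:} $P'$ is close to $P$ and $n$ is large. The constants $c,C>0$ and those implied by $\lesssim$ and $O(\cdot)$ depend only on $P$. In particular they are independent of $n$. We write $f^\pm=\max(\pm f,0)$.

The double of $P'$ is a flat sphere. Let $\Sigma$ be its cyclic cover of degree $n$ branched over $v_\pm$. This is a flat sphere of area $N:=k_0n$. It has $N$ cone points of angle $\pi$, called \emph{poles}, and two cone points $v_\pm$ of angle $\pi p_\pm$. Here $p_\pm=2n\alpha'_\pm/\pi$ are integers with $p_++p_-=N$. So the metric is given by a quadratic differential.

The $c$-neighborhoods of the cone points are disjoint embedded cones, and closed geodesics have length at least $c$. By a closed geodesic we always mean one that avoids the cone points. We denote the area measure by $\alpha$.

\subsection{Caps}
A \emph{cap} of circumference $\ell$ and height $h$ is an open disc in $\Sigma$ which is isometric to
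$$\{|\im\zeta|<h\}/(\zeta\sim\zeta+\ell,\ \zeta\sim-\zeta)$$
and has $v_+$ or $v_-$ on its boundary. It contains two poles. The \emph{depth} of a point of the cap is $h-|\im\zeta|$. This is the distance from the closed geodesic through the point to $\{v_+,v_-\}$.

\begin{Lem}\label{caps}
A closed geodesic which does not separate $v_+$ from $v_-$ lies in a cap. Distinct caps with $h\geq2\ell$ are disjoint.
\end{Lem}
\begin{proof}
The geodesic is simple. By Gauss--Bonnet, the disc which it bounds and which avoids $v_\pm$ contains exactly two poles. Consider the maximal cylinder around it. A boundary component whose only cone points are poles is a segment between two poles, traversed twice. This is the case on the side of the disc. It cannot also be the case on the other side, because $\Sigma$ contains $v_\pm$.

If two distinct caps meet, they are transverse. Then a closed geodesic of each crosses the other, so $\ell_1\geq2h_2$ and $\ell_2\geq 2h_1$. This is impossible if both satisfy $h\geq2\ell$.
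\end{proof}

\subsection{The Teichm\"uller disc}
For $\tau=e^{i\varphi}\tanh t$, replace the flat charts $\zeta$ of $\Sigma$ by $(\zeta+\tau\bar\zeta)\cosh t$. The new flat metric has the same geodesics, caps and area measure. It is $e^t$-bilipschitz to the old one. A segment of direction $\theta$ has its squared length divided by the Poisson kernel
\begin{equation}\label{poisson}
\Pk(\tau,\theta)=\frac{1-|\tau|^2}{|1+\tau e^{-2i\theta}|^2}
=\bigl(e^{2t}\cos^2(\tfrac\varphi2-\theta)+e^{-2t}\sin^2(\tfrac\varphi2-\theta)\bigr)^{-1}.
\end{equation}

Let $w=w_\tau$ be the conformal map from $\Sigma-\{v_\pm\}$, with the new structure, onto the cylinder $Z=\C/iN\Z$. We normalize it so that $v_\pm$ lies at $\re w=\pm\infty$ and a fixed pole lies at $0$. We use $w$ to identify the two spaces.

The quadratic differential becomes $Q(w)dw^2$, where $Q$ has simple poles and no zeros. Put $u:=\log|Q|$, so that $d\alpha=e^u|dw|^2$. At the two ends,
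$$u=-\kappa_\pm|\re w|+b_\pm+o(1),\qquad \kappa_\pm:=2\pi p_\pm/N.$$
The numbers $\kappa_\pm$ are bounded above and away from zero.

\begin{Lem}\label{harm}
For a fixed regular point $x\in\Sigma$, the map $\tau\mapsto w_\tau(x)$ is holomorphic. The functions $u_\tau(x)-2\log\cosh t$ and $b_\pm-2\log\cosh t$ are harmonic in $\tau$.
\end{Lem}
\begin{proof}
The Beltrami coefficient of the new structure is linear in $\tau$. So the first claim, which also holds at the poles, is the theorem of Ahlfors and Bers \cite{AB}. With $z=e^{2\pi w/N}$ we have
$$Q=C(\tau)\cosh^2(t)\,z^{p_-}\prod_{j=1}^N(z-z_j(\tau))^{-1},$$
where the $z_j$ are holomorphic. Integrating $\sqrt{Q}\,dw$ between the images of two nearby fixed points gives $(\zeta+\tau\bar\zeta)\cosh t$ for a fixed $\zeta\neq0$. Hence $C(\tau)$ is holomorphic and has no zeros.
\end{proof}

\textbf{Notation:} From now on $t\geq2$. We write $\E$ and $\Prob$ for expectation and probability when $x\in\Sigma$ is distributed according to $\alpha/N$ and $\varphi$ is uniform. Flat quantities refer to the metric with parameter $\tau$ unless we say otherwise.

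At $\tau=0$ the function $u$ is lifted from the double of $P'$, where it is given by the Schwarz--Christoffel formula. So $b_\pm$ and $N^{-1}\int|u|\,d\alpha$ are bounded at $\tau=0$, and Lemma \ref{harm} gives
\begin{equation}\label{mean}
\E u=2t+O(1).
\end{equation}

Suppose that $x$ has depth $y$ in a cap of circumference $\ell$, and that $y/\ell\geq2$. By Lemma \ref{caps} there is at most one such cap. We then put
$$m(x):=y/\ell,\qquad a(x):=y\ell.$$
If there is no such cap we put $m=a=0$. We will show that $u$ is close to $4\pi m$.

\section{Area and energy}\label{conf}
\subsection{The area of the core}
For $r\le ce^{-t}$ the $r$-neighborhoods of $v_\pm$ are disjoint embedded cones. Let $\Omega_r$ be their complement, and let $|\cdot|$ denote Euclidean area in $Z$.

On the cone at $v_\pm$ choose a conformal coordinate $\xi\in\C/iN\Z$ in which the area form is $e^{-\kappa_\pm\re\xi}|d\xi|^2$. The cone is $\{\re\xi>\xi_r^\pm\}$, where $\xi_r^\pm=\frac{2}{\kappa_\pm}\log\frac{2}{\kappa_\pm r}$. On it,
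$$\pm\re w=\re\xi+b_\pm/\kappa_\pm+o(1)\qquad\text{as }\re\xi\to\infty .$$
Put $w':=\pm dw/d\xi$. This function is holomorphic, has no zeros and tends to $1$.

\begin{Lem}\label{area}
The quantity $W_r:=\sum_\pm(b_\pm/\kappa_\pm+\xi^\pm_r)$ satisfies
$$|\Omega_r|+\sum_\pm\int_{\re\xi>\xi_r^\pm}|w'-1|^2|d\xi|^2=NW_r,\qquad \E W_r\lesssim\log(1/r).$$
Moreover $\E u^-\lesssim\log t$.
\end{Lem}
\begin{proof}
The mean of $w'$ on each circle $\re\xi=\mathrm{const}$ is $1$. So the image of $\{\xi_r^\pm<\re\xi<R\}$ has area $N(R-\xi_r^\pm)+\int|w'-1|^2$. The whole region between the two circles $\re\xi=R$ has area $N(2R+\sum b_\pm/\kappa_\pm)+o(1)$. This proves the identity. The bound for $\E W_r$ follows from Lemma \ref{harm}.

For $s\geq0$ take $r=ce^{-t-s}$. Then
$$\Prob(u<-s)\lesssim r^2+e^{-s}\,\E W_r\lesssim(t+s)e^{-s}.$$
Integration in $s$ gives the last claim.
\end{proof}

From now on $r=ce^{-t}$ with $c$ small, and we omit the index $r$.

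\subsection{Concentration of area and of poles}
Let $A(x)$ be the $\alpha$-measure of the Euclidean unit disc about $w(x)$ in $Z$. Let
$$S(x):=\sum_{j}\log^+\frac1{|w(x)-w_j|},$$
where $w_1,\dots,w_N$ are the poles.

\begin{Prop}\label{energy}
$\E A+\E(am)+\E S\lesssim t$.
\end{Prop}
\begin{proof}
Let $G(w)=-\log|2\sinh(\pi w/N)|$. Then $-\Delta G=2\pi\delta_0$ on $Z$, and $G=-\pi|\re w|/N+o(1)$ at the ends. Put $I(\mu)=\iint G(w-\tilde w)\,d\mu\,d\mu$. If $\mu$ has total mass zero, then
\begin{equation}\label{dual}
2\pi I(\mu)=\int|\nabla(G*\mu)|^2,\qquad \Bigl|\int f\,d\mu\Bigr|^2\lesssim I(\mu)\int|\nabla f|^2 .
\end{equation}

Define $\varrho:=\kappa_\pm(\re\xi-\xi^\pm-1)^+$ on the two cones and $\varrho:=0$ on $\Omega$. Then $\Delta\varrho=2\pi\beta$, where $\beta$ consists of masses $p_\pm$ spread uniformly in $\xi$ on the circles $\re\xi=\xi^\pm+1$. By Lemma \ref{area} there is a function $V\geq0$ with
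\begin{equation}\label{grad}
|\nabla\varrho|\le C+V,\qquad \int V^2\lesssim NW .
\end{equation}

\emph{Step 1: the energy of $\alpha-\beta$.} The function $G*\beta+\varrho$ is harmonic on $Z$ and grows at most linearly. Comparing at the end $v_+$ we find
$$G*\beta=-\varrho+(\kappa_+-\pi)\re w+c_0,\qquad c_0=\frac\pi N\int\re w\,d\beta-b_+-\kappa_+(\xi^++1).$$
Here $\int\re w\,d\beta=\sum_\pm\pm p_\pm(\xi^\pm+1+b_\pm/\kappa_\pm)$. Therefore
$$I(\alpha-\beta)=I(\alpha)+2\int\varrho\,d\alpha-Nc_0-(\kappa_+-\pi)\int\re w\,d(2\alpha-\beta).$$
By Lemma \ref{harm}, $I(\alpha)$ and $\int\re w\,d\alpha$ are harmonic in $\tau$. The integrals converge locally uniformly, since $w_\tau$ is quasiconformal. Also $\int\varrho\,d\alpha\lesssim N$. So $I(\alpha-\beta)$ is a harmonic function of $\tau$ plus $O(N(1+t))$, and this holds for all $t\geq0$.

At $\tau=0$ the measure $\alpha-\beta$ is lifted from the double of $P'$, so its energy is $O(N)$. Hence
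$$\Lambda:=t+W+I(\alpha-\beta)/N\qquad\text{satisfies}\qquad \E\Lambda\lesssim t .$$

\emph{Step 2: the bound for $A$.} Tile $Z$ by unit squares $B$, and let $B^*$ be the concentric squares of side $10$. Test $\alpha=(\alpha-\beta)+\Delta\varrho/2\pi$ against a bump function which equals $1$ on $B$. By \eqref{grad},
$$\alpha(B)\lesssim1+\|V\|_{L^2(B^*)}+\|\nabla G*(\alpha-\beta)\|_{L^2(B^*)}.$$
Multiply by $\alpha(B)$, sum over $B$ and use Cauchy--Schwarz. Since $\sum\alpha(B)=N$, this gives
\begin{equation}\label{boxes}
\int A\,d\alpha\lesssim\sum_B\alpha(B)^2\lesssim N\Lambda .
\end{equation}

\emph{Step 3: the bound for $am$.} On each cap with $M:=h/\ell\geq2$ put $f:=\ell^2(M-1)(y/\ell-1)^+$, where $y$ is the depth. Put $f:=0$ elsewhere. Since $\ell\geq r$, the function $f$ vanishes on the support of $\beta$. With $X:=\sum\ell^4(M-1)^3$ we have $\int f\,d\alpha=X/2$ and $\int|\nabla f|^2=X$. So $X\lesssim N\Lambda$ by \eqref{dual}. Finally,
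$$\int am\,d\alpha\le\sum\ell^4M^3\lesssim X .$$

\emph{Step 4: the bound for $S$.} Let $\eta$ be the uniform probability measure on the unit circle. Jensen's formula gives $S=u-u*\eta$. By \eqref{mean} it suffices to prove $\int u^-\,d(\alpha*\eta)\lesssim N\Lambda$.

We first show that
\begin{equation}\label{rho}
\int\varrho\,d(\alpha*\eta)\lesssim N\Lambda .
\end{equation}
If the disc of radius $2$ about $w$ misses $\{\varrho=0\}$, then $\varrho$ is harmonic on it and $\varrho*\eta(w)=\varrho(w)$. Otherwise $\varrho$ has a zero on every circle about $w$ of radius between $2$ and $4$, because $\{\varrho=0\}$ is connected and winds around $Z$. As $\varrho$ is subharmonic, it follows that
$$\varrho*\eta(w)\lesssim\int_{B(w,4)}|\nabla\varrho|\lesssim1+\|V\|_{L^2(B(w,4))}.$$
Now \eqref{rho} follows from \eqref{grad}, \eqref{boxes} and Cauchy--Schwarz.

Since $G$ is superharmonic, $I(\alpha*\eta)\le I(\alpha)$. The formula for $G*\beta$ therefore gives
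$$I(\alpha*\eta-\beta)\le I(\alpha-\beta)+2\int\varrho\,d(\alpha*\eta)\lesssim N\Lambda .$$

Let $\sigma$ be the counting measure of the poles and put $\sigma_0:=\Delta u^-/2\pi$. The measure $\sigma_0$ is supported on $\{u=0\}$, and $\Delta u^+=2\pi(\sigma_0-\sigma)$. The function $u^+$ has compact support and $\varrho$ vanishes at the poles, so $\int\varrho\,d\sigma_0=\int u^+d\beta$. Hence the bounded function $f:=\varrho-u^-$ satisfies
$$\int|\nabla f|^2=2\pi\int f\,d(\sigma_0-\beta)=2\pi\int|u|\,d\beta .$$

On the support of $\beta$ we have $u=-\kappa_\pm(\xi^\pm+1)-2\log|w'|$, and $\log|w'|$ has mean zero there. The mean of $|w'-1|^2$ over a circle decreases with $\re\xi$. By Lemma \ref{area} it is $O(W)$ on the support of $\beta$. Thus $\int|u|\,d\beta\lesssim N\Lambda$.

Now \eqref{dual} gives $|\int f\,d(\alpha*\eta)|\lesssim N\Lambda$. Together with \eqref{rho} this proves the claim.
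\end{proof}

\section{Short curves around a typical point}\label{short}
Let $\rho(x)$ be the distance from $x$ to the cone points, and let $\delta(x)$ be the radius of the largest embedded Euclidean disc about $x$. For $k\geq2$ let $\lambda_k(x)$ be the infimal length of a simple closed curve bounding a disc which contains $x$, contains between $2$ and $k$ poles, and avoids $v_\pm$.

\begin{Prop}\label{nondiv}
For $\epsilon>0$ we have $\Prob(\delta<\epsilon)\lesssim\epsilon^{2/3}$. Moreover $\E\log^+(1/\lambda_k)\lesssim k^2$.
\end{Prop}

We use the following covering argument.

\begin{Lem}\label{cover}
Let $\mathcal F$ be a countable family of polygonal curves in $\Sigma$, each of length at least $c$ at $\tau=0$. Fix $t$ and $10\epsilon\le\epsilon'\le c'$, where $c'$ is a small constant. Suppose that for $\varphi$ outside a set $\mathcal B$, at most one member of $\mathcal F$ is shorter than $\epsilon'$. Then the set of $\varphi$ for which some member is shorter than $\epsilon$ has measure $\lesssim\epsilon/\epsilon'+|\mathcal B|$.
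\end{Lem}
\begin{proof}
By \eqref{poisson}, the length of a member is a norm evaluated at $e^{i\varphi/2}$. So, up to a factor $\sqrt2$, it equals $(s_1^2\cos^2\psi+s_2^2\sin^2\psi)^{1/2}$ with $\psi=\varphi/2-\psi_0$ and $s_1\le s_2$. Here $s_2\gtrsim1$.

If the member is ever shorter than $\epsilon$, this happens only on an arc of length $\lesssim\epsilon/s_2$. That arc lies in an arc $J$ of length comparable to $\epsilon'/s_2$ on which the member is shorter than $\epsilon'$.

By the maximal inequality, the arcs $J$ which have at least half of their measure in $\mathcal B$ cover a set of measure $\lesssim|\mathcal B|$. The remaining arcs have total length at most $4\pi$, because the sets $J-\mathcal B$ are disjoint.
\end{proof}

\begin{proof}[Proof of the Proposition]
A point within distance $\epsilon$ of the cone points is joined to the nearest one by a segment. The cone angles add up to $2\pi N$, so $\Prob(\rho<\epsilon)\lesssim\epsilon^2$.

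The exponential map at $x$ is a local isometry on the disc of radius $\rho$. If it identifies two points of this disc, it does so by a translation, since a half-turn would have a fixed point. So if $\delta<\rho/3$, a closed geodesic of length at most $2\delta$ passes through $x$.

If two non-parallel closed geodesics through $x$ are shorter than $\epsilon'$, then $\rho\le2\epsilon'$. Otherwise the parallelogram which they span would give a local isometry from a torus to $\Sigma$. Apply Lemma \ref{cover} to the closed geodesics through $x$, with $\epsilon'=\epsilon^{1/3}$, and average over $x$. This gives the first claim.

Put $F_1(\epsilon):=\Prob(\delta<\epsilon)$ and $F_k(\epsilon):=\Prob(\min(\delta,\lambda_k)<\epsilon)$. Puncture $\Sigma$ at $x$ and at the cone points. Consider the isotopy classes of curves bounding a disc that contains $x$ and exactly $k\geq2$ poles and avoids $v_\pm$. The infimal length in such a class is the length of its taut representative. This polygonal curve does not depend on $\tau$, because affine maps preserve the condition that an angle is at least $\pi$. At $\tau=0$ it has length at least $c$.

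Suppose that $\delta\geq10\epsilon'$ and, if $k\geq3$, that $\lambda_{k-1}\geq10\epsilon'$. We claim that at most one class is shorter than $\epsilon'$.

Let $D,D'$ be two such discs with transverse boundaries shorter than $\epsilon'$. Their boundaries are not contained in $B(x,\delta)$, so both discs contain $B(x,\delta/2)$. The component $D''$ of $D\cap D'$ containing $x$ is a disc of perimeter less than $2\epsilon'$. If it contained at most one pole, the isoperimetric inequality would bound its area by $(2\epsilon')^2/2\pi$. This is less than the area of $B(x,\delta/2)$.

By the assumption on $\lambda_{k-1}$, the disc $D''$ therefore contains $k$ poles. So $D-D''$ and $D'-D''$ contain no punctures, and the three boundaries are isotopic. This proves the claim.

Lemma \ref{cover} now gives $F_k(\epsilon)\lesssim\epsilon/\epsilon'+F_{k-1}(10\epsilon')$. Apply this along the thresholds $\epsilon^{j/k}$, $1\le j\le k$. We get $F_k(\epsilon)\le C^k\epsilon^{2/(3k)}$, and integration gives the second claim.
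\end{proof}

\section{Comparison of the conformal factor with caps}\label{compare}
\subsection{The lower bound}
\begin{Prop}\label{lower}
$\E(4\pi m-u)^+\lesssim\log t$.
\end{Prop}
\begin{proof}
Consider a cap with $M=h/\ell\geq2$, and let $D$ be its part of depth greater than $\ell$. Then $D\subset\Omega$. The coordinate $z=\cos(2\pi\zeta/\ell)$ maps $D$ conformally onto an ellipse with minor semi-axis $\sinh2\pi(M-1)$.

A point $x$ of the cap with $m\geq2$ has $|z|\le\cosh2\pi(M-2)$. So the ellipse contains a disc of radius $ce^{2\pi M}$ about it. Since $w$ is injective, the mean value inequality gives $|dw/dz|^2\lesssim|D|e^{-4\pi M}$ at $x$. Also $|dz/d\zeta|\lesssim\ell^{-1}e^{2\pi(M-m)}$. As $e^{-u}=|dw/d\zeta|^2$, we obtain
$$e^{4\pi m-u}\lesssim|D|/\ell^2 .$$

The cap has area $\ell^2M$. Summing over the disjoint caps and using Lemma \ref{area}, we get
$$\E\bigl(M^{-1}e^{4\pi m-u};\,m>0\bigr)\lesssim\E W\lesssim t .$$
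In each cap, $m$ is uniformly distributed in $[2,M]$ on the set $\{m>0\}$. Hence $\E(\log M;m>0)\lesssim\E\log(1+m)$. By Jensen's inequality and the bound for $\E u^-$,
$$\E(4\pi m-u)^+\lesssim\log t+\log(1+\E m).$$
With \eqref{mean} this gives $\E m\lesssim t$, and then the assertion.
\end{proof}

\subsection{The upper bound}
\begin{Prop}\label{upper}
$\E(u-4\pi m)^+\lesssim t^{2/3}$.
\end{Prop}
\begin{proof}
Fix $x$ and $\tau$, and translate the coordinate so that $w(x)=0$. Number the poles by increasing $|w_j|$, and put $r_j:=\min(1,|w_j|)$. If $j>N$, put $r_j:=1$. Let
$$K:=\lceil t^{1/3}\rceil+3,\qquad\Theta:=C_1\bigl(K+\log^+A+u^-+S\bigr),$$
with a large constant $C_1$. By Lemma \ref{area} and Proposition \ref{energy}, $\E\log\Theta\lesssim\log t$.

\emph{Step 1: a local model.} Let $2\le k<K$. On the disc $|w|<r_{k+1}$ write
$$Q=e^{g}\prod_{j\le k}(w-w_j)^{-1},$$
with $g$ holomorphic. Factors with $r_j=1$ are omitted. The mean value inequality gives $|e^g|\lesssim2^kA$ for $|w|\le r_{k+1}/2$. On the other hand,
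\begin{equation}\label{gzero}
\re g(0)=u(x)+\sum_{j\le k}\log r_j\geq-u^--S .
\end{equation}
So the Borel--Carath\'eodory inequality bounds $|g(w)-g(0)|$ by $\Theta|w|/(100r_{k+1})$ for $|w|\le r_{k+1}/\Theta$.

Suppose that $r_{k+1}\geq2\Theta^2r_k$. Then on the annulus $\Theta r_k\le|w|\le r_{k+1}/\Theta$ we have
\begin{equation}\label{model}
Q=e^{g(0)+\varepsilon(w)}w^{-k},\qquad|\varepsilon(w)|\le\frac{1}{50}\Bigl(\frac{\Theta|w|}{r_{k+1}}+\frac{\Theta r_k}{|w|}\Bigr).
\end{equation}

\emph{Step 2: the third pole is not very close.} Let $k\geq3$, and suppose that \eqref{model} applies. The flat area of the annulus is at most $A$, so $|e^{g(0)}|(\Theta r_k)^{2-k}\lesssim kA$. Its outer circle encloses $x$ and $k$ poles, so $\lambda_k^2\lesssim|e^{g(0)}|(r_{k+1}/\Theta)^{2-k}$. Whether or not \eqref{model} applies, we conclude that
$$\log\frac{r_{k+1}}{r_k}\le\log(2\Theta^2)+\frac1{k-2}\log^+\frac{CkA}{\lambda_k^2}.$$
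Moreover $\log(1/r_K)\le S/K$. Sum over $3\le k<K$ and use Propositions \ref{energy} and \ref{nondiv}:
\begin{equation}\label{third}
\E\log(1/r_3)\lesssim t/K+K\log t+K^2\lesssim t^{2/3}.
\end{equation}

\emph{Step 3: two close poles produce a cap.} We claim that
\begin{equation}\label{second}
2\log(r_3/r_2)\le4\pi m+4\log\Theta+C .
\end{equation}
We may assume that $T:=\log(r_3/(\Theta^2r_2))$ is large. Use \eqref{model} with $k=2$. In the coordinate $s=\log w$ the annulus lifts to a vertical strip of width $T$. On this strip the flat coordinate satisfies $\zeta'(s)=e^{(g(0)+\varepsilon)/2}$, so it is injective.

Let $\omega$ be the mean of $\zeta'$ over a vertical period. It does not depend on $\re s$, and $\zeta(s+2\pi i)=\zeta(s)+2\pi i\omega$. Since $\varepsilon$ decays exponentially away from the two edges of the strip,
$$\zeta(s)=\omega s+\mathrm{const}+O(|\omega|).$$
Hence the annulus contains a flat cylinder of modulus at least $(T-C)/2\pi$. Its closed geodesics bound a disc which contains $x$ and avoids $v_\pm$. By Lemma \ref{caps} this disc lies in a cap, and $m\geq(T-C)/2\pi$. This proves \eqref{second}.

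\emph{Step 4: conclusion.} The equality in \eqref{gzero} for $k=2$ gives
$$u\le\log(CA)+\log(1/r_1)+\log(1/r_2).$$
If $r_1<1$, apply Koebe's quarter theorem to $w$ on the flat disc $B(x,\delta)$. It gives $r_1\geq\delta e^{-u/2}/4$. In all cases,
$$u\le2\log(1/r_2)+C\bigl(1+\log^+A+\log^+(1/\delta)\bigr).$$
Combine this with \eqref{third}, \eqref{second} and Propositions \ref{energy} and \ref{nondiv}.
\end{proof}

\section{Equidistribution}\label{equi}
\subsection{Caps through a typical point}
In this subsection $\ell$, $d$ and $\theta$ denote, at $\tau=0$, the circumference of a cap containing $x$, the depth of $x$ in it, and its direction modulo $\pi$. Sums run over all caps containing $x$. Put $\mu:=d/\ell$, and note that $\mu\lesssim1$.

\begin{Prop}\label{count}
For $j\in\Z$ there is a constant $C_j$, independent of $n$, such that
$$\E\Bigl|\sum_{\ell\le e^t}\mu\,e^{2ij\theta}-\delta_{j0}\frac{t}{2\pi}\Bigr|\le C_jt^{2/3}.$$
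\end{Prop}
\begin{proof}
The product of depth and circumference does not depend on $\tau$. So by \eqref{poisson},
$$m=\sum\mu\Pk\,1_{\{\mu\Pk\geq2\}},$$
and at most one term is nonzero.

Say that a cap has \emph{level} $s\in\Z$ if $e^{-2s}\le\mu<e^{2-2s}$. At time $s+C$, a cap of level $s$ has $\mu\Pk\geq2$ on an arc of $\varphi$ of length $\gtrsim\mu$. These arcs are disjoint. On such an arc $a=d\ell$, and a closed geodesic of length at most $\sqrt{d\ell}$ passes through $x$. With Propositions \ref{nondiv} and \ref{energy} we obtain, for sums over level $s$,
\begin{equation}\label{levels}
\sum\mu\lesssim1,\qquad\E\sum_{d\ell\le\epsilon}\mu\lesssim\epsilon^{1/3},\qquad\E\sum_{d\ell\geq R}\mu\lesssim\frac{1+|s|}{R}.
\end{equation}

Denote the mean over $\varphi$ by $\langle\cdot\rangle$. We have $\langle\Pk e^{ij\varphi}\rangle=(-e^{2i\theta})^j\tanh^{|j|}t$. A cap with $\mu<e^{-2t}$ does not contribute to $m$. For the others, \eqref{poisson} gives
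$$\langle\mu\Pk\,1_{\{\mu\Pk<2\}}\rangle\lesssim\mu\,(\mu e^{2t})^{-1/2}.$$
By the first bound in \eqref{levels}, these errors are summable. Hence
$$\langle me^{ij\varphi}\rangle=(-1)^j\sum_{\mu\geq e^{-2t}}\mu\,e^{2ij\theta}+O_j(1).$$

By Lemma \ref{harm}, $\langle u\rangle=u_0(x)+2\log\cosh t$. For $j\neq0$, the coefficient $\langle ue^{ij\varphi}\rangle$ is at most $(\tanh 2)^{-|j|}$ times its modulus at $t=2$. At that time $\E|u|\lesssim1$, by \eqref{mean} and Lemma \ref{area}. So
$$\E\bigl|\langle ue^{ij\varphi}\rangle-2t\delta_{j0}\bigr|=O_j(1).$$
Propositions \ref{lower} and \ref{upper} give $\E|u-4\pi m|\lesssim t^{2/3}$. This proves the assertion with the condition $\mu\geq e^{-2t}$ in place of $\ell\le e^t$.

It remains to compare the two conditions. Note that $d\ell=\mu\ell^2$. A cap of level $s$ with $\ell\le e^t$ and $\mu<e^{-2t}$ has $s>t$ and $d\ell\lesssim e^{-2(s-t)}$. By \eqref{levels} these caps contribute $O(1)$. A cap of level $s$ with $\ell>e^t$ and $\mu\geq e^{-2t}$ has $s\le t+1$ and $d\ell\geq e^{2(t-s)}$. These contribute
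$$\lesssim\sum_{s\le t+1}\min\bigl(1,te^{-2(t-s)}\bigr)\lesssim\log t .\qedhere$$
\end{proof}

\subsection{The irrational polygon}
\begin{Thm}\label{main}
Let $P$ be admissible. For $j\in\Z$ and $L\geq10$,
$$\int_P\Bigl|\int e^{ij\theta}d\nu_{x,L}-\frac{\delta_{j0}}{\pi}\log L\Bigr|\,dx\le C(P,j)(\log L)^{2/3}.$$
For almost every $x$, the measures $\frac\pi{\log L}\nu_{x,L}$ converge weakly to $d\theta/2\pi$.
\end{Thm}
\begin{proof}
The measure $\nu_{x,L}$ is invariant under $\theta\mapsto\theta+\pi$, so only even $j$ matter. Fix $L$. A billiard path of length at most $L$ in $P$ or $P'$ has $O(L)$ reflections. So only finitely many words of sides occur as codes.

A word of even length determines a closed curve in the double. This curve has a winding number $k=O(L)$ in the annulus obtained by removing $v_\pm$. Unfolding along the word gives an isometry of the plane. Its linear part is $\pm$ the rotation by $2k\alpha_+$, with $\alpha'_+$ in place of $\alpha_+$ for $P'$. Both $k$ and the sign depend only on the word.

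For a periodic orbit the linear part is trivial. In $P$ this forces $k=0$, because $\alpha_+\notin\pi\mathbb Q$. In $P'$ it forces $n\mid k$, hence $k=0$ once $n$ is large compared with $L$.

For such $n$, the periodic orbits of length at most $L$ through $x\in P'$ therefore lift to closed geodesics of $\Sigma$ which do not separate $v_+$ from $v_-$. By Lemma \ref{caps} they correspond to the caps of circumference at most $L$ containing a given lift of $x$. Each cap gives two opposite directions.

As $P'$ is convex, the depth of the lift equals the distance $d$ from the orbit to $\{v_+,v_-\}$. Directions in $\Sigma$ and in $P'$ differ by a rotation or a reflection which depends only on the lift. So Proposition \ref{count} gives the asserted inequality for $P'$, with a constant independent of $n$.

Now let $P'\to P$. The words with $k=0$ and positive sign unfold to translations, whose vectors depend continuously on the polygon. Assume that $L$ is not the length of such a vector for $P$. For almost every $x\in P$ and every such word, the line through $x$ in the direction of the translation misses all vertices of the unfolding.

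Whether the word codes a periodic orbit through $x$ is then unchanged by small perturbations of $P$. If it does, then $\ell$, $d$ and $\theta$ vary continuously. Hence the measures $\nu_{x,L}$ of $P'$ converge to that of $P$, and Fatou's lemma gives the inequality for $P$. The countably many excluded values of $L$ are limits from above of the others.

Finally take $\log L_k=k^4$. After division by $\log L_k$ the errors are $O(k^{-4/3})$, which is summable. So for almost every $x$ all Fourier coefficients converge along this sequence. Since $\nu_{x,L}$ increases with $L$ and $\log L_{k+1}/\log L_k\to1$, the convergence holds for all $L$.
\end{proof}

\begin{Cor}\label{phase}
Let $\mathfrak m$ be the normalized Liouville measure of an admissible polygon $P$. Then
$$\frac{\pi}{\area(P)\log L}\,\nu_L\longrightarrow\mathfrak m\qquad\text{weakly.}$$
Suppose that $P$ is a triangle. Let $F$ be continuous on $P\times S^1$, and let $\overline F$ denote its mean along a periodic orbit. Then
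$$\frac1{\log L}\int\Bigl|\overline F-\int F\,d\mathfrak m\Bigr|\,d\nu_L\longrightarrow0 .$$
\end{Cor}
\begin{proof}
Theorem \ref{main} gives the convergence for the test functions $f(x)e^{ij\theta}$ with $f$ continuous. These span a dense subspace, and the total masses converge. This proves the first claim.

For the second we use the theorem of \cite{OAI}: the billiard flow in a triangle with an angle outside $\pi\mathbb Q$ is ergodic for $\mathfrak m$. We may assume that $\int F\,d\mathfrak m=0$. Let $F_T$ be the average of $F$ along the flow over $[0,T]$.

The periodic points form countably many bands of parallel orbits. On each band $\nu_L$ is a flow invariant multiple of area. So $\nu_L$ is invariant, and
$$\int|\overline F|\,d\nu_L\le\int|F_T|\,d\nu_L .$$
The function $F_T$ is bounded, and it is continuous at $\mathfrak m$-almost every point. By the first claim, the upper limit in question is at most $\pi^{-1}\area(P)\int|F_T|\,d\mathfrak m$. By ergodicity this tends to zero as $T\to\infty$.
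\end{proof}

\end{document}
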